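\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ad}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\Rh}{\widehat R}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\title{Width of congruence subgroups and symbol length in $\K_2$}
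\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to quasi-isometry, the elementary word metric on relative Chevalley groups of non-symplectic type over an arbitrary Dedekind domain: it is the symbol length on a group of tame symbols of the fraction field. The constants depend only on the root system.
It follows that $\SL(3,k[x])$ has finite elementary width if and only if $\K_2(k(x))$ has finite symbol length. It also follows that the width of relative elementary groups over rings of arithmetic type is bounded independently of the field and of the level.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the length of elements of Chevalley groups, and of their congruence subgroups, with respect to elementary generators.
Over Dedekind domains two opposite kinds of behaviour are known.
For rings of arithmetic type the length is bounded, by work of Carter and Keller~\cite{CK}, Tavgen~\cite{Ta}, Nica~\cite{Ni} and Trost~\cite{Tr}.
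On the other hand, van der Kallen~\cite{vdK} used $\K_2$ to prove that it is unbounded on $\SL(3,k[x])$ whenever $k$ has infinite transcendence degree over its prime field.
The rings $\QQ[x]$ and $\ZZ[x]$ lie between these classes, and for them the question is a long-standing one (see~\cite{vdK,Sh}).

Our aim is to show that, for every Dedekind domain and every level, the number of symbols needed in $\K_2$ of the fraction field is the \emph{only} obstruction. In fact it controls the length of each individual element.

Throughout the paper $\Phi$ is a reduced irreducible root system of rank at least $2$ which is not of type $\mathsf C$ (so $\mathsf B_2$ is excluded too), and $\G(\Phi,-)$ is the simply connected Chevalley group.
Let $R$ be a Dedekind domain with fraction field $F\neq R$, and let $I$ be a nonzero ideal, possibly $R$ itself.
By~\cite{Va86} the relative elementary group $\E(\Phi,R,I)$ is generated by the Stein--Tits--Vaserstein elements
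\[ z_\alpha(s,r)=x_{-\alpha}(-r)\,x_\alpha(s)\,x_{-\alpha}(r),\qquad s\in I,\ r\in R. \]
We write $\ell(g)$ for the length of $g$ in these generators, with $\ell(g)=\infty$ if $g\notin\E(\Phi,R,I)$. The \emph{width} of $\E(\Phi,R,I)$ is the supremum of $\ell$ on this group.

Let $P$ be the set of maximal ideals not containing $I$. Put $O=\bigcap_{\fp\supseteq I}R_\fp$ and $J=IO$; for $I=R$ this means $O=J=F$. Consider the tame symbol
\[ \partial\colon \K_2(F)\to T=\bigoplus_{\fp\in P}(R/\fp)^*,\qquad
\partial_\fp\{f,g\}=(-1)^{v_\fp(f)v_\fp(g)}f^{v_\fp(g)}g^{-v_\fp(f)}\bmod\fp. \]
An \emph{$I$-symbol} is a symbol $\{u,b\}$ with $b\in O$ and $u\in1+bJ$. For $I=R$ every symbol qualifies.
For $c\in T$ let $|c|$ be the least number of $I$-symbols whose product is mapped to $c$, or $\infty$ if there is no such product.
The elements with $|c|<\infty$ form a subgroup $T_0$, and we put $\lambda(R,I)=\sup_{c\in T_0}|c|$.

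\begin{thm}\label{thm:main}
There is a constant $C=C(\Phi)$ with the following property. For all $R$ and $I$ there is a surjective map $\tau\colon\G(\Phi,R,I)\to T$ such that:
\begin{enumerate}
\item $|\tau(g)\tau(h)\tau(gh)^{-1}|\leqslant C$ for all $g,h$;
\item $C^{-1}|\tau(g)|-C\leqslant\ell(g)\leqslant C|\tau(g)|+C$ for all $g$;
\item if $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $a\neq0$, lies in the subgroup $\SL(2,R,I)$ of a fixed long root, then $\tau(g)_\fp=c^{v_\fp(a)}$ for $\fp\mid a$, and $\tau(g)_\fp=1$ otherwise.
\end{enumerate}
Thus $\E(\Phi,R,I)$ is quasi-isometric to the abelian group $(T_0,|\cdot|)$. In particular, it has finite width if and only if $\lambda(R,I)<\infty$.
\end{thm}

The first application complements van der Kallen's obstruction by a necessary and sufficient condition.

\begin{thm}\label{thm:poly}
Let $k$ be any field. The group $\E(\Phi,k[x])$ has finite width if and only if there is $N$ such that every element of $\K_2(k(x))$ is a product of $N$ symbols.
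\end{thm}

We do not decide whether this condition holds for $k=\QQ$, so the questions about $\QQ[x]$ and $\ZZ[x]$ remain open. Theorem~\ref{thm:poly} makes the first of them equivalent to a question about the field $\QQ(x)$. A negative answer for this field would also settle the second (Corollary~\ref{cor:Zx}).

The second application is arithmetic.
Sinchuk and Smolensky~\cite{SS} proved that congruence subgroups of classical groups have finite width over rings of arithmetic type with a real place.
Gvozdevsky~\cite{Gv} gave an explicit bound for $\SL_n$. It depends on the number field, and requires a real place or a level prime to the number of roots of unity.
For $I=R$, bounds independent of the field are known, see~\cite{Tr,KPV}.
We obtain such a bound for all levels.

\begin{thm}\label{thm:arith}
There is an absolute constant $C_0$ such that the width of $\E(\Phi,R,I)$ is at most $C_0|\Phi|$ whenever $F$ is a global field.
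\end{thm}

The lower estimate in Theorem~\ref{thm:main} follows the idea of~\cite{vdK}; the main content is the upper one.
To prove it we approximate adelic symbols by global matrices, as in the construction of metaplectic extensions in~\cite{BMS,Ma}.
The difficulty is to move an exponent from one argument of a symbol to the other at bounded cost.
For a single exponent and Mennicke symbols this is done by the Cayley--Hamilton argument of~\cite{CK}.
We need to move \emph{different} exponents at arbitrarily many primes at once (Proposition~\ref{prop:exp}).
The tool for this is Proposition~\ref{prop:moves}: in a group with boundedly many generators, a computation with commuting pairs has bounded cost, however long it is, provided that only boundedly many pairs are present at any moment.

Several constants come from ultraproducts, as in~\cite{vdK,Mo}, and are not explicit.
Sections~\ref{sec:prelim} and~\ref{sec:pairs} contain the preparations, Theorem~\ref{thm:main} is proved in Section~\ref{sec:adelic}, and the applications are given in Section~\ref{sec:appl}.

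\section{Preliminaries}\label{sec:prelim}
All rings are commutative, and $[a,b]=aba^{-1}b^{-1}$. ``Bounded'' means bounded in terms of $\Phi$ alone, and $C$ denotes varying constants of this kind.

A \emph{word} over a ring $A$ is a finite product of letters $x_\alpha(t)^{\pm1}$, $t\in A$. It is \emph{closed} if its value in $\G(\Phi,A)$ is trivial.
For an ideal $\fa$ of $A$, the words $z_\alpha(s,r)$ with $s\in\fa$, $r\in A$ are called \emph{generators of level $\fa$}.

A word has \emph{complexity} at most $L$ if its length is at most $L$ and it is freely equal to a product of at most $L$ conjugates, by words of length at most $L$, of defining relators of the Steinberg group $\St(\Phi,A)$ and their inverses.
For a fixed sequence of roots this is a first order condition on the parameters.
Complexity does not increase under ring homomorphisms, unital or not.
Hence all specializations of one identity, valid in $\St(\Phi,B)$ for one fixed ring $B$, have bounded complexity.

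For units $u,v$ put
\[ w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\quad h_\alpha(u)=w_\alpha(u)w_\alpha(-1),\quad \{u,v\}_\alpha=h_\alpha(u)h_\alpha(v)h_\alpha(uv)^{-1}. \]
We use the following standard facts about $\St(\Phi,A)$, see~\cite{Ma,Mi71,St}.
\begin{itemize}
\item The elements $w_\alpha(u)$, $h_\alpha(u)$ act on root elements by the same formulae as in $\G(\Phi,A)$.
\item For long $\alpha$ the symbol $\{u,v\}=\{u,v\}_\alpha$ is independent of $\alpha$, central, bimultiplicative and skew-symmetric, and $\{u,-u\}=1$.
\item All $\{u,v\}_\beta$ and $[h_\beta(u),h_\gamma(v)]$ are powers of $\{u,v\}$.
\item The functor $\St(\Phi,-)$ preserves finite products.
\item For a field $A$, the kernel of $\St(\Phi,A)\to\G(\Phi,A)$ is generated by symbols and is the group $\K_2(A)$.
\end{itemize}
Fix a subsystem $\mathsf A_2\subseteq\Phi$ of long roots and regard $\SL_3$ as a subgroup of $\G(\Phi,-)$. In matrix notation $\{u,v\}=[h_{12}(u),h_{13}(v)]$.

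If $ad-bc=1$ and $a,c$ are units, then in the Steinberg group
\begin{equation}\label{eq:basic}
x_{-\alpha}(c/a)\,h_\alpha(a)\,x_\alpha(b/a)=\{c,a\}_\alpha\;x_\alpha\bigl((a-1)/c\bigr)\,x_{-\alpha}(c)\,x_\alpha\bigl((d-1)/c\bigr).
\end{equation}
Indeed, $x_{-\alpha}(t)=x_\alpha(1/t)w_\alpha(-1/t)x_\alpha(1/t)$, so the left side is $x_\alpha(a/c)w_\alpha(-a/c)h_\alpha(a)x_\alpha(d/c)$. Moreover,
$w_\alpha(-a/c)h_\alpha(a)=h_\alpha(a)w_\alpha(-1/(ac))=\{c,a\}_\alpha w_\alpha(-1/c)$.
Taking $d=1$ and $u=1+bc$, and also $c=1$ in the first line, we get
\begin{align}
h_\alpha(u)&=x_{-\alpha}(1-u^{-1})\,z_\alpha(u-1,1)\,x_\alpha(u^{-1}-1),\label{eq:h}\\
x_\alpha(b)\,x_{-\alpha}(c)&=\{u,c\}_\alpha\;x_{-\alpha}(c/u)\,h_\alpha(u)\,x_\alpha(b/u),\label{eq:swap}\\
\{c,u\}_\alpha&=h_\alpha(u)\,x_{-\alpha}(bc^2)\,z_\alpha(b/u,-c)\,x_\alpha(-b).\label{eq:DS}
\end{align}

\begin{lemma}\label{lem:gauss}
Suppose that $\fa$ lies in the Jacobson radical of $A$, or that $A$ is semilocal and $\fa=A$. Then every element of $\G(\Phi,A,\fa)$ is a product of boundedly many generators of level $\fa$.
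\end{lemma}
\begin{proof}
In the first case $\G(\Phi,A,\fa)$ lies in the big cell. In the second case $\G(\Phi,A)=\E(\Phi,A)$ by~\cite{AS}, and this group has a Gauss decomposition~\cite[Theorem~3]{SS}. The torus factor is handled by~\eqref{eq:h}.
\end{proof}

The next lemma is a form of the Dennis--Stein theorem on $\K_2$ of a radical ideal (cf.~\cite{St}). We give a proof that works for all residue fields.

\begin{lemma}\label{lem:radical}
Let $A$ be a domain with fraction field $K$, and let $\fa$ be an ideal in its Jacobson radical. Let $w$ be a closed word lying in the normal closure of all $x_\gamma(\fa)$ in $\St(\Phi,A)$. Then in $\K_2(K)$ the word $w$ is a product of symbols $\{u,b\}$ with $b\in A$ and $u\in1+b\fa$.
\end{lemma}
\begin{proof}
Let $D$ be the group generated by these symbols. We work in $\St(\Phi,K)/D$.
Let $U^\pm$ be generated by the $x_\gamma(\fa)$, $\gamma\in\Phi^\pm$, and let $H$ be generated by the $h_\alpha(1+\fa)$ with $\alpha$ simple.
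Modulo $D$ these $h_\alpha$ are multiplicative and commute, so $H$ embeds in $\G(\Phi,K)$. Hence so does the set $\Omega=U^-HU^+$, and it suffices to show that $w\in\Omega$.

For a simple root $\alpha$ write $\Omega=V^-\cdot x_{-\alpha}(\fa)Hx_\alpha(\fa)\cdot V^+$, where $V^\pm$ are generated by the remaining root subgroups of $U^\pm$. The groups $V^\pm$ are normalized by $x_{\pm\alpha}(A)$.
If $b,c\in A$ are nonzero and one of them lies in $\fa$, then the symbol in~\eqref{eq:swap} belongs to $D$, because $\{1+bc,c\}=\{1+bc,-b\}^{-1}$.
Also, $H$ multiplies the parameters of root elements by elements of $1+\fa$.
So~\eqref{eq:swap} shows that the middle factor is normalized by $x_{\pm\alpha}(A)$ as well.

Therefore $\Omega$ is normalized by the image of $\St(\Phi,A)$. Since $\Omega$ is stable under left multiplication by $U^-$, it is stable under left multiplication by all conjugates of all $x_\gamma(\fa)$. As $1\in\Omega$, we get $w\in\Omega$.
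\end{proof}

\begin{cor}\label{cor:dvr}
A closed word over a discrete valuation ring $A$ has trivial tame symbol.
\end{cor}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal. After multiplication by symbols of units, the word becomes trivial in $\St(\Phi,A/\mathfrak m)$. Then Lemma~\ref{lem:radical} applies with $\fa=\mathfrak m$. All symbols that occur have trivial tame symbol.
\end{proof}

\begin{lemma}\label{lem:compact}
For every $L$ there is $L'=L'(\Phi,L)$ with the following properties.
\begin{enumerate}
\item For a closed word $w$ of length at most $L$ over a field, there are at most $L'$ symbols such that $w\prod_i\{f_i,g_i\}^{-1}$ has complexity at most $L'$.
\item For all $R$ and $I$, a closed product of at most $L$ generators of level $J$ over $O$ is equal in $\K_2(F)$ to a product of at most $L'$ $I$-symbols.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails for all $L'$. An ultraproduct of counterexamples is a closed word over a field, hence a product of symbols. This equality has finite complexity, so by \L o\'s's theorem it holds in almost all factors, a contradiction.
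For $I=R$, assertion (2) follows from (1). For $I\neq R$ the ideal $J$ lies in the radical of $O$. This property passes to ultraproducts, and the same argument works with Lemma~\ref{lem:radical}.
\end{proof}

\section{Configurations of commuting pairs}\label{sec:pairs}
This section is purely group-theoretic. The transformations used below are Dehn twists and handle slides. Adding trivial handles that carry generators is a device from the stable classification of homomorphisms of surface groups, see~\cite{Li,DT}. What matters here is that the same few handles can be reused indefinitely.

\begin{dfn}
An \emph{$n$-configuration} in a group $\Gamma$ is an $n$-tuple of pairs of commuting elements. Two $n$-configurations are \emph{equivalent} if they are joined by a chain of $n$-configurations in which neighbours differ by one of the following moves or its inverse:
\begin{enumerate}
\item[(i)] permuting the pairs;
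\item[(ii)] replacing $(1,1)$ by $(a,1)$ or by $(1,a)$;
\item[(iii)] replacing $(a,b),(a,d)$ by $(a,db),(1,1)$, or replacing $(b,a),(d,a)$ by $(bd,a),(1,1)$.
\end{enumerate}
\end{dfn}

For any tuple $t$ of pairs $(a_i,b_i)$ in any group put $\Pi(t)=\prod_i[a_i,b_i]$.

\begin{prop}\label{prop:moves}
Let $\widetilde\Gamma\to\Gamma$ be a surjection with kernel $M$, and suppose that $\Gamma$ is generated by $k$ elements. Let $\tilde t,\tilde t'$ be arbitrary lifts to $\widetilde\Gamma$ of equivalent $n$-configurations $t,t'$. Then $\Pi(\tilde t)\Pi(\tilde t')^{-1}$ is a product of at most $2(n+k)$ commutators $[g,m]$ with $g\in\widetilde\Gamma$, $m\in M$.
\end{prop}
\begin{proof}
Consider the following operations on one pair, or on two adjacent pairs, of a tuple in an arbitrary group:
\begin{align*}
\delta_1&\colon (a,b)\mapsto(a,ba),\qquad\qquad \delta_2\colon(a,b)\mapsto(ab,b),\\
\sigma&\colon (a,b),(c,d)\mapsto(ycy^{-1},ydy^{-1}),(a,b),&& y=[a,b],\\
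\theta&\colon (a,b),(c,d)\mapsto(a,zb),(zc,d),&& z=ba^{-1}b^{-1}cdc^{-1}.
\end{align*}
Each of them is bijective, commutes with group homomorphisms and preserves $\Pi$. For $\theta$ this holds because it leaves $z$ unchanged and $[a,b][c,d]=azd^{-1}$.

On commuting pairs $\sigma$ is a transposition, and $\delta_1^{-1}\delta_2\delta_1^{-1}$ is the rotation $(a,b)\mapsto(b,a^{-1})$.
If $[a,b]=[c,d]=[a,d]=1$, then $z=a^{-1}d$. In this case $\theta$, followed by $\delta_1$ on the first pair and $\delta_2^{-1}$ on the second, gives
\begin{equation}\label{eq:slide}
(a,b),(c,d)\longmapsto(a,db),(a^{-1}c,d).
\end{equation}

Let $s_1,\dots,s_k$ generate $\Gamma$, and append the pairs $(s_j,1)$ to every configuration.
Every move is then realized by a composition of our operations and their inverses that restores the appended pairs.
For (i) use $\sigma$.
For (ii), note that~\eqref{eq:slide} takes $(s_j,1),(c,1)$ to $(s_j,1),(s_j^{-1}c,1)$, and use the rotation.
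For the first version of (iii) apply~\eqref{eq:slide} with $c=a$, and then (ii). The second version is obtained from the first by rotating.

So there is a composition $\gamma$ of the operations and their inverses that takes the extended tuple $t$ to the extended tuple $t'$.
Extend $\tilde t$ and $\tilde t'$ by pairs $(\tilde s_j,1)$, which does not change $\Pi$.
Then $\gamma\tilde t$ and $\tilde t'$ are two lifts of the same tuple, and $\Pi(\gamma\tilde t)=\Pi(\tilde t)$.
Pass from one lift to the other, changing one of the $2(n+k)$ entries at a time. We have
\[ [am,b]=a[m,b]a^{-1}\cdot[a,b],\qquad [a,bm]=[a,b]\cdot b[a,m]b^{-1}, \]
and the set of commutators $[g,m]$ is closed under conjugation and inversion. Hence each change multiplies $\Pi$ by one such commutator.
\end{proof}

\begin{lemma}\label{lem:kill}
Suppose that a configuration contains a pair $(a,b)$ and four further pairs $(1,1)$. If $b$ lies in the commutator subgroup of the centralizer of $a$, or vice versa, then replacing $(a,b)$ by $(1,1)$ gives an equivalent configuration.
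\end{lemma}
\begin{proof}
Write $b=[c,d]b'$, where $c,d$ centralize $a$ and $b'$ is a shorter product of such commutators. By (iii) we can split off $(a,c)$, $(a,d)$, $(a,c^{-1})$ and $(a,d^{-1})$, leaving $(a,b')$. The four new pairs cancel by (iii) and (ii). Now repeat. The other case is symmetric.
\end{proof}

\section{Adelic symbols}\label{sec:adelic}

\subsection{Approximation of adelic words}
Let $\Rh=\prod_\fp\Rh_\fp$ be the product of the completions of $R$ at all maximal ideals, and let $\Ad=F\otimes_R\Rh$. This is a topological ring in which the ideals $\fa\Rh$ of $\Rh$, $\fa\neq0$, form a base of neighbourhoods of zero. The field $F$ is dense in it, and $F\cap\fa\Rh=\fa$.

Let $\cF$ be the ring of those nets in $F$, indexed by the nonzero ideals of $R$ under reverse inclusion, that converge in $\Ad$. Taking limits gives a surjection $\cF\to\Ad$; denote its kernel by $\mathfrak n$.
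A net with limit in $\fa\Rh$ is eventually in $\fa$. In particular, every element of $\cF$ is eventually in $s^{-1}R$ for some nonzero $s\in R$.

An element $a\in\G(\Phi,\cF)$ is a net $(a_\fa)$ in $\G(\Phi,F)$, and we put
\[ \|a\|=\limsup_{\fa}\ \ell(a_\fa). \]
This function is symmetric and subadditive, and it agrees with $\ell$ on constant nets.
A \emph{lift} of a word over $\Ad$ is the element of $\G(\Phi,\cF)$ obtained by lifting the parameter of each letter, independently, to $\cF$.
A generator of level $I\Rh$ over $\Rh$ has a lift of norm at most $1$.

\begin{lemma}\label{lem:lift}
Every lift of a word over $\Ad$ of complexity at most $L$ has norm at most $C(\Phi,L)$.
\end{lemma}
\begin{proof}
Changing the parameter of one letter by $\varepsilon\in\mathfrak n$ multiplies the value of a word over $\cF$ by $p\,x_\gamma(\pm\varepsilon)p^{-1}$, where $p$ is an initial subword.
A set-theoretic section $\Ad\to\cF$ defines a homomorphism on the free group of words. The image of a Steinberg relator becomes trivial after at most four such changes, and any lift of our word differs from its image by at most $L$ changes.
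So it is enough to bound the norm of $p\,x_\gamma(\varepsilon)p^{-1}$ in terms of $\Phi$ and $n$, where $p=\prod_{i=1}^nx_{\gamma_i}(r_i)$ and $r_i\in\cF$.

Let $B=\ZZ[X_1,\dots,X_n,Y,Z]$ and $\mathfrak b=(Y,Z)$. By a result of Stepanov (see~\cite[Lemma~2.3]{SS}), the group $\E(\Phi,B,\mathfrak b^2)$ is contained in the group generated by the $x_\delta(\mathfrak b)$. So there is an identity
\[ p(X)\,x_\gamma(YZ)\,p(X)^{-1}=\prod_j x_{\delta_j}(f_j),\qquad f_j\in\mathfrak b, \]
depending only on the roots $\gamma_i,\gamma$.
Let $N$ be the largest degree of the $f_j$. Choose a nonzero $s\in R$ with all $sr_i$ eventually in $R$, and a nonzero $y\in s^NI$.
Substitute $X_i=r_i$, $Y=y$, $Z=\varepsilon/y$. Eventually $\varepsilon/y\in s^NI$, and then every $f_j$ takes its value in $I$.
\end{proof}

Put $M=\SL(3,\cF,\mathfrak n)$.

\begin{lemma}\label{lem:comm}
For $g\in\SL(3,\cF)$ and $m\in M$ one has $\|[g,m]\|\leqslant C$.
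\end{lemma}
\begin{proof}
Choose $s\neq0$ such that $X=sg$ eventually has entries in $R$, and put $Y=s^{-1}(m-1)g^{-1}$. Eventually $Y$ has entries in $I$, and $[g,m]=(1+XY)(1+YX)^{-1}$.

Consider, more generally, a ring $A$ with $\sr(A)\leqslant2$, an ideal $\fa$, and $3\times3$ matrices $X$ over $A$ and $Y$ over $\fa$ with $1+YX$ invertible. Vaserstein's identity
\[ \begin{pmatrix}1&-X\\0&1\end{pmatrix}\begin{pmatrix}1+XY&0\\Y&1\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\Y&1+YX\end{pmatrix} \]
shows that $(1+XY)(1+YX)^{-1}$ is trivial in $\K_1(A,\fa)$. Since $\sr(A)\leqslant2$, the map $\GL(3,A,\fa)/\E(3,A,\fa)\to\K_1(A,\fa)$ is injective~\cite{Va69}. So this matrix is a product of generators of level $\fa$ in $\SL_3$.
The class of all such $(A,\fa,X,Y)$ is closed under ultraproducts, so the number of generators is absolutely bounded. It remains to recall that $\sr(R)\leqslant2$.
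\end{proof}

\subsection{Reduction to tame symbols}
For $a,b\in M$ we write $a\approx b$ if $\|ab^{-1}\|$ is bounded, uniformly in $R$, $I$ and all other data.
By Lemma~\ref{lem:comm}, $\|bab^{-1}\|\leqslant\|a\|+C$ and $ab\approx ba$.
Thus boundedly many such relations may be chained, multiplied and inverted.

For $u,v\in\Ad^*$ let $\sy uv\in M$ be a lift of the word $[h_{12}(u),h_{13}(v)]$.
By Lemma~\ref{lem:comm}, $\sy uv\approx[a,b]$ for \emph{any} $a,b\in\SL(3,\cF)$ with limits $h_{12}(u)$ and $h_{13}(v)$.

\begin{lemma}\label{lem:rules}
The following relations hold:
\begin{enumerate}
\item $\sy{uu'}v\approx\sy uv\sy{u'}v$, \ $\sy uv\approx\sy vu^{-1}$ \ and \ $\sy uu\approx\sy{-1}u$;
\item $\sy uv\approx1$ if at every prime one of $u,v$ equals $1$;
\item $\sy uv\approx1$ if $u,v\in F^*$;
\item $\sy uc\approx1$ if $c\in\Rh\cap\Ad^*$ and $u\in\Rh^*\cap(1+cI\Rh)$.
\end{enumerate}
\end{lemma}
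\begin{proof}
Relations (1) are specializations of identities in the Steinberg group of a Laurent polynomial ring, and (2) is a specialization of an identity over $\ZZ[u^{\pm1}]\times\ZZ[v^{\pm1}]$. So both follow from Lemma~\ref{lem:lift}.
In (3) the constant nets commute.
In (4) write $u=1+bc$ with $b\in I\Rh$. Identities~\eqref{eq:DS} and~\eqref{eq:h} express $\{c,u\}$ as a product of six generators of level $I\Rh$ over $\Rh$, and Lemma~\ref{lem:lift} applies again.
\end{proof}

Let $k=(k_\fp)$ be a family of integers, almost all zero. For $u\in\Ad^*$ denote by $u^k$ the element with components $u_\fp^{k_\fp}$. We identify a family of zeros and ones with the corresponding idempotent of $\Ad$.
The next proposition is the central step in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exp}
For all $u,v\in\Ad^*$ and all $k$ one has $\sy{u^k}v\approx\sy u{v^k}$.
\end{prop}
\begin{proof}
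Let $S=\{\fp_1,\dots,\fp_n\}$ be the support of $k$, and let $q\in R$ be a nonzero nonunit. Let $\vartheta\in\Ad$ have component $q^j$ at $\fp_j$ and $1$ outside $S$. Put
\[ \Delta=\prod_{0\leqslant i<j\leqslant n}(q^i-q^j)\in F^*,\qquad B=\ZZ[u^{\pm1},v^{\pm1},\vartheta,q,\Delta^{-1}]\subseteq\Ad. \]
The ring $B$ has seven generators, whatever $n$ is. It contains the idempotent of each $\fp_j$, namely
\[ \prod_{0\leqslant i\leqslant n,\ i\neq j}\frac{\vartheta-q^i}{q^j-q^i}. \]
The group $\Gamma=\E(3,B)$ is generated by the $48$ elements $x_{ij}(t)$, where $t$ is $1$ or one of the generators of $B$.
Its preimage $\widetilde\Gamma$ in $\SL(3,\cF)$ maps onto $\Gamma$ with kernel $M$.

For $x,y\in B^*$ write $(x\,|\,y)$ for the commuting pair $(h_{12}(x),h_{13}(y))$.
For $j\in\ZZ^S$ let $t_j$ be the $8$-configuration consisting of
\[ (u^j\,|\,v),\qquad (u\,|\,v^{k-j}) \]
and six trivial pairs. We claim that $t_j$ is equivalent to $t_{j-e}$, where $e$ is the idempotent of any one prime of $S$.

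First split $(u^j\,|\,v)$ into the three pairs
\[ (u^{j-e}\,|\,v),\qquad(u^e\,|\,v^e),\qquad(u^e\,|\,vv^{-e}). \]
The matrix $h_{12}(u^e)$ lies in the perfect group $\E(3,eB)$, and this group centralizes $h_{13}(vv^{-e})$. Four trivial pairs are left, so Lemma~\ref{lem:kill} removes the third pair.
By the same lemma we may insert $(uu^{-e}\,|\,v^e)$. Merging it with $(u^e\,|\,v^e)$ gives $(u\,|\,v^e)$, which we merge with $(u\,|\,v^{k-j})$. The result is $t_{j-e}$.

Thus $t_k$ is equivalent to $t_0$. By Proposition~\ref{prop:moves}, $\sy{u^k}v\sy u{v^k}^{-1}$ is a product of at most $2(8+48)$ commutators $[g,m]$ with $m\in M$. Lemma~\ref{lem:comm} finishes the proof.
\end{proof}

Fix uniformizers $\pi_\fp$. For a finite set $S\subseteq P$ let $\pi_S\in\Ad^*$ be $\pi_\fp$ at $\fp\in S$ and $1$ elsewhere.
Given $c\in T$, choose $S$ containing its support, and choose $u\in\Rh^*$ that lifts $c$ on $S$ and equals $1$ outside $S$. Put
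\[ \mu(c)=\sy u{\pi_S}. \]
Up to $\approx$ this does not depend on $u$, by Lemma~\ref{lem:rules}(4), nor on $S$, by Lemma~\ref{lem:rules}(2). Hence $\mu(cc')\approx\mu(c)\mu(c')$.
For $f,g\in\Ad^*$ define $\partial(f,g)\in T$ by the formula for the tame symbol.

\begin{lemma}\label{lem:tame}
If $f,g\in\Ad^*$ are equal to $1$ at all primes containing $I$, then $\sy fg\approx\mu(\partial(f,g))$.
\end{lemma}
\begin{proof}
Write $f=f_0\pi^i$ and $g=g_0\pi^j$, where $\pi=\pi_S$, the families $i,j$ are supported on $S\subseteq P$, and $f_0,g_0\in\Rh^*$.
Then $\sy{f_0}{g_0}\approx1$ by Lemma~\ref{lem:rules}(4). Proposition~\ref{prop:exp} gives
\[ \sy fg\approx\sy{f_0}{\pi^j}\sy{g_0}{\pi^i}^{-1}\sy{\pi^i}{\pi^j}\approx\sy{f_0^{\,j}g_0^{-i}}\pi\,\sy{\pi^{ij}}\pi. \]
Write $ij=2l+e$, where $e$ is a family of zeros and ones. Then
\[ \sy{\pi^{2l}}\pi\approx\sy{\pi^l}\pi\sy\pi{\pi^l}\approx1,\qquad
\sy{\pi^e}\pi\approx\sy{\pi^e}{\pi^e}\approx\sy{-1}{\pi^e}\approx\sy{(-1)^e}\pi. \]
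Therefore $\sy fg\approx\sy{(-1)^{ij}f_0^{\,j}g_0^{-i}}\pi$, as required.
\end{proof}

\begin{cor}\label{cor:recip}
For all $c\in T$ one has $\|\mu(c)\|\leqslant C|c|+C$.
\end{cor}
\begin{proof}
Since $\|\mu(cc')\|\leqslant\|\mu(c)\|+\|\mu(c')\|+C$, it suffices to prove that $\mu(\partial\{u,b\})\approx1$ for an $I$-symbol $\{u,b\}$.
Write $u=u'u''$ and $b=b'b''$ in $\Ad^*$, where $u',b'$ are equal to $1$ outside $P$ and $u'',b''$ are equal to $1$ on $P$.
By Lemma~\ref{lem:rules}(1)--(3) we have $1\approx\sy ub\approx\sy{u'}{b'}\sy{u''}{b''}$.
The last factor is $\approx1$ by Lemma~\ref{lem:rules}(4), and $\sy{u'}{b'}\approx\mu(\partial\{u,b\})$ by Lemma~\ref{lem:tame}.
\end{proof}

\subsection{Comparison of the two lengths}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:gauss}, for each $g\in\G(\Phi,R,I)$ we can fix a word $x(g)$ with value $g$ that is a product of boundedly many generators of level $J$ over $O$.
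For $g$ as in (3) we take the left side of~\eqref{eq:basic}, with $h_\alpha(a)$ expanded by~\eqref{eq:h}.
For $\fp\in P$ choose a word $y_\fp$ over $R_\fp$ with value $g$, and put
\[ \tau(g)_\fp=\partial_\fp\bigl(x(g)\,y_\fp^{-1}\bigr). \]
By Corollary~\ref{cor:dvr} this does not depend on $y_\fp$. It is trivial whenever $x(g)$ is a word over $R_\fp$, so $\tau(g)\in T$.

\smallskip\noindent\textsc{Formula (3) and surjectivity.}
If $\fp\nmid a$, then $x(g)$ is a word over $R_\fp$. If $\fp\mid a$, then $c\in R_\fp^*$, and~\eqref{eq:basic} gives $\tau(g)_\fp=\partial_\fp\{c,a\}=c^{v_\fp(a)}$.

Given $t\in T$, choose a nonzero $a\in1+I$ with simple zeros on the support of $t$. Then choose $c\in I$ with $c\equiv t_\fp\pmod\fp$ for all $\fp\mid a$.
There are $b,d\in R$ with $ad-bc=1$. Replacing them by $b-ab$ and $d-cb$, we obtain $g\in\SL(2,R,I)$ with $\tau(g)=t$.

\smallskip\noindent\textsc{Assertion (1) and the lower estimate.}
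As $\K_2(F)$ is central,
\[ \tau(g)\tau(h)\tau(gh)^{-1}=\partial\bigl(x(g)x(h)x(gh)^{-1}\bigr), \]
so (1) follows from Lemma~\ref{lem:compact}(2).
For a generator $z$ of level $I$ the same lemma bounds $|\tau(z)|$, because $\tau(z)=\partial(x(z)z^{-1})$.
By induction $|\tau(g)|\leqslant C\ell(g)+C$.

\smallskip\noindent\textsc{The upper estimate.}
Put $x=x(g)$, and let $S\subseteq P$ be the finite set of primes at which some parameter of $x$ has a pole.
If $S$ is empty, then $x$ is a bounded product of generators of level $I$ over $R$, and we are done.
Otherwise Lemma~\ref{lem:gauss} provides a word $y$ of bounded length over the semilocal ring $\bigcap_{\fp\in S}R_\fp$ with value $g$.
By Lemma~\ref{lem:compact}(1) there are boundedly many $f_i,g_i\in F^*$ such that
\begin{equation}\label{eq:rel}
xy^{-1}\prod_i\{f_i,g_i\}^{-1}
\end{equation}
has bounded complexity.

Let $e\in\Ad$ be the idempotent of $S$. For a word $w$ write $w[e]$ for the word obtained by multiplying all parameters by $e$.
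Since $\St(\Phi,-)$ preserves products, the equalities $x=x[e]\,x[1-e]$ and $\{f_i,g_i\}[e]=[h_{12}(f_i^e),h_{13}(g_i^e)]$ are specializations of finitely many fixed identities.
Apply the homomorphism $t\mapsto et$ to~\eqref{eq:rel}. We conclude that the word
\[ x\cdot\bigl(y[e]\,x[1-e]\bigr)^{-1}\cdot\prod_i[h_{12}(f_i^e),h_{13}(g_i^e)]^{-1} \]
over $\Ad$ has bounded complexity.

Lift the first factor to the constant net $g$. As $e\in I\Rh$, the word $y[e]\,x[1-e]$ is a bounded product of generators of level $I\Rh$ over $\Rh$, so it has a lift of bounded norm. Lemma~\ref{lem:lift} now gives
\[ \ell(g)\leqslant\Bigl\|\prod_i\sy{f_i^e}{g_i^e}\Bigr\|+C. \]
On $S$ the element $\prod_i\partial(f_i^e,g_i^e)$ agrees with $\partial(xy^{-1})$, and off $S$ it is trivial. So it equals $\tau(g)$.
By Lemma~\ref{lem:tame} the product on the right is $\approx\mu(\tau(g))$, and Corollary~\ref{cor:recip} yields $\ell(g)\leqslant C|\tau(g)|+C$.
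\end{proof}

The relative Bass--Kolster decomposition of~\cite{SS} makes the dependence on $\Phi$ precise.

\begin{cor}\label{cor:rank}
The width of $\E(\Phi,R,I)$ is at most $C_1\bigl(|\Phi|+\lambda(R,I)\bigr)$, where $C_1$ is an absolute constant.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} takes care of any finite set of root systems, so let $\Phi$ be classical of rank greater than $4$.
The absolute stable rank of $I$ is at most $2$. Iterating~\cite[Corollary~4.7]{SS}, we write $g\in\E(\Phi,R,I)$ as a product of at most $4|\Phi^+|$ generators and an element $g_0\in\G(\Psi,R,I)$, where $\Psi\subset\Phi$ has rank $4$ and belongs to the same series.

Then $g_0\in\E(\Phi,R,I)$, so $\tau(g_0)\in T_0$. By Lemma~\ref{lem:compact}(2) the class of $\tau(g_0)$ modulo $T_0$ does not depend on the word $x(g_0)$, so it can be computed inside $\Psi$.
Theorem~\ref{thm:main} for $\Psi$ now gives $\ell(g_0)\leqslant C(\Psi)\bigl(\lambda(R,I)+1\bigr)$.
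\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Polynomial rings}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $\lambda=\lambda(k[x],k[x])$. It is at most the symbol length of $\K_2(k(x))$. By Theorem~\ref{thm:main} it suffices to show that this symbol length is at most $3\lambda$.

By~\cite[\S2]{Mi70} the kernel of $\partial$ is $\K_2(k)$. Moreover, for $j\in k$ there is a retraction $s_j\colon\K_2(k(x))\to\K_2(k)$, which sends $\{f,g\}$ to the symbol of the leading Laurent coefficients of $f$ and $g$ at $j$.

Let $\xi=\prod_i\{a_i,b_i\}\in\K_2(k)$, and put $\eta=\prod_i\{1-x+a_ix,b_i\}$.
Write $\eta=\eta'\kappa$, where $\eta'$ is a product of at most $\lambda$ symbols and $\kappa\in\K_2(k)$.
Then
\[ \xi=s_1(\eta)s_0(\eta)^{-1}=s_1(\eta')s_0(\eta')^{-1} \]
is a product of at most $2\lambda$ symbols. Hence $3\lambda$ symbols suffice for every element of $\K_2(k(x))$.
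\end{proof}

\begin{cor}\label{cor:Zx}
If $\SL(n,\ZZ[x])$ has finite elementary width for some $n\geqslant3$, then $\K_2(\QQ(x))$ has finite symbol length.
\end{cor}
\begin{proof}
Let $g\in\SL(n,\QQ[x])$. For a suitable positive integer $N$ the matrix $g(Nx)g(0)^{-1}$ has entries in $\ZZ[x]$. Factor it and substitute $x/N$ for $x$. This shows that $\SL(n,\QQ[x])$ has finite width, and Theorem~\ref{thm:poly} applies.
\end{proof}

Even when the width is infinite, Theorem~\ref{thm:main} gives estimates that do not involve the degree.

\begin{cor}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,k[x])$. Suppose that $a\neq0$ splits over $k$, and that the values of $c$ at the roots of $a$ lie in a subgroup of $k^*$ with $r$ generators. Then $g$ is a product of at most $C(r+1)$ elementary matrices in $\SL(3,k[x])$, with $C$ absolute.
\end{cor}
\begin{proof}
If $\gamma_1,\dots,\gamma_r$ are the generators, then $\tau(g)=\partial\prod_j\{\gamma_j,\prod_t(x-t)^{n_{jt}}\}$ for suitable integers $n_{jt}$, where $t$ runs over the roots of $a$.
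\end{proof}

\subsection{Rings of arithmetic type}
Lenstra~\cite{Le} proved that every element of $\K_2$ of a global field is a single symbol, so that $\lambda(R,R)\leqslant1$.
We need a relative version. The argument is in the spirit of his, which refines the proof of Moore's reciprocity theorem by Chase and Waterhouse.

For a noncomplex place $v$ let $\mu_v$ be the group of roots of unity in $F_v$. Let $(\ ,\ )_v$ be the norm residue symbol with values in $\mu_v$, and let $\xi\mapsto\xi_v$ be the induced map on $\K_2(F)$.
This pairing is locally constant and nondegenerate modulo $|\mu_v|$-th powers. At a finite place the tame symbol is a power of it.
One has $\xi_v=1$ for almost all $v$, and
\begin{equation}\label{eq:product}
\prod_v\xi_v^{|\mu_v|/d}=1
\end{equation}
whenever $F$ contains a primitive $d$-th root of unity (see the appendix to~\cite{BMS}).

\begin{prop}\label{prop:lenstra}
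If $F$ is a global field, then $\lambda(R,I)\leqslant2$.
\end{prop}
\begin{proof}
Let $\xi$ be a product of $I$-symbols.

\smallskip\noindent\textsc{Step 1: primes containing $I$.}
Let $\fp\supseteq I$ have residue characteristic $p$. For each nonzero $b\in\Rh_\fp$, the set $(1+bI\Rh_\fp,b)_\fp$ is a $p$-subgroup of the cyclic group $\mu_\fp$. Such subgroups are nested, so $\xi_\fp=(1+a_\fp b_\fp,b_\fp)_\fp$ for some $a_\fp\in I\Rh_\fp$ and $b_\fp\in\Rh_\fp$.
By weak approximation a single $I$-symbol takes the value $\xi_\fp$ at every $\fp\supseteq I$.
Dividing by it, we may assume that $\xi_\fp=1$ at these primes. We must then find one $I$-symbol with the same tame symbols as $\xi$.

\smallskip\noindent\textsc{Step 2: the first entry.}
Let $\Sigma_0$ be the set of places with $\xi_v\neq1$, and let $n$ be the order of the family $(\xi_v)$. It is prime to the characteristic of $F$, and we may assume $n>1$.
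Fix a finite place $r\notin\Sigma_0$ dividing neither $n$ nor $I$.
Choose $a\in1+J$ that is a uniformizer at $r$ and at the finite places of $\Sigma_0$, and is negative at the real places of $\Sigma_0$.
For $v\in\Sigma_0$ the map $(a,\ )_v$ is onto $\mu_v$, so $(a,\beta_v)_v=\xi_v$ for some $\beta_v$. Put $\beta_v=1$ at all other places.

Let $\Sigma$ be a finite set of places containing $\Sigma_0$, the archimedean places, the divisors of $n$ and of $I$, and the zeros and poles of $a$.
Define an open subgroup $U=\prod U_v$ of the id\`eles as follows.
For $v\notin\Sigma$ it is the unit group.
For $v\in\Sigma$ it is the kernel of $(a,\ )_v$, intersected with the unit group if $v\mid I$; at complex places it is $\mathbb C^*$.
Since $U_r$ has finite index in $F_r^*$, the group $F^*U$ has finite index, also in positive characteristic.
Let $H$ be its class field, and let $\sigma_0\in\Gal(H/F)$ be the Artin symbol of $\beta=(\beta_v)$.

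\smallskip\noindent\textsc{Step 3: an auxiliary prime.}
Fix a compatible system of roots $a^{1/N}$, where $N$ runs over the powers of $n$, and let $E$ be the field they generate over $F$.
It is totally ramified at $r$, whereas adjoining $N$-th roots of unity is unramified at $r$. So $E$ meets all these cyclotomic extensions in $F$.

We claim that $\sigma_0$ is trivial on $K=H\cap E$.
Choose $y=a^{1/N}$ with $K\subseteq F(y)$, and put $t=[F(y):K]$.
The norm of $y$ to $K$ is $\zeta y^t$ with $\zeta^N=1$. Here $\zeta\in E$, so $\zeta\in F$ and $y^t\in K$.
Comparing degrees, we get $K=F(a^{1/d})$ with $d=N/t$.
As $K/F$ is Galois, $K$ contains the $d$-th roots of unity, and hence so does $F$.
Thus $\sigma_0$ multiplies $a^{1/d}$ by $\prod_v(a,\beta_v)_v^{|\mu_v|/d}$ or by its inverse. This is $1$ by~\eqref{eq:product}, which proves the claim.

Consequently the elements $\sigma\in\Gal(F^{\mathrm{sep}}/E)$ extending $\sigma_0$ form a nonempty open set.
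For a prime $l\mid n$, the elements fixing all roots of unity of $l$-power order form a closed subgroup of infinite index, which is nowhere dense.
So we can choose $\sigma$ and $e$ such that $\sigma$ moves some $l^e$-th root of unity for every $l\mid n$.

Put $N=n^e$. By the Chebotarev theorem there is a place $q\notin\Sigma$ at which the extension $H(\zeta_N,a^{1/N})/F$ is unramified and has $\sigma$ as a Frobenius element.
Then $a$ is an $N$-th power in the residue field $k_q$, and $l^e\nmid|k_q^*|$ for all $l\mid n$.
Therefore the order of $a$ in $k_q^*$ is prime to $n$. Let $k\equiv1\pmod n$ be a multiple of this order.

\smallskip\noindent\textsc{Step 4: the second entry.}
The id\`ele $\beta$ and a uniformizer at $q$ have the same Artin symbol in $\Gal(H/F)$.
So there is $b\in F^*$ that lies in $\beta_vU_v$ for all $v\in\Sigma$ and is a unit outside $\Sigma\cup\{q\}$.
In particular $b\in O^*$, so $\{a,b^k\}$ is an $I$-symbol.
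At $v\in\Sigma$ its norm residue symbol is $\xi_v^k=\xi_v$.
Outside $\Sigma$ its tame symbols are trivial, at $q$ by the choice of $k$, and so are those of $\xi$.
Hence $\partial\{a,b^k\}=\partial\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Combine Corollary~\ref{cor:rank} with Proposition~\ref{prop:lenstra}.
\end{proof}

The order $|\Phi|$ in Theorem~\ref{thm:arith} is the right one: each generator depends on two parameters, and $\E(\Phi,R,I)$ is Zariski dense in the Chevalley group.

\end{document}
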